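\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remarks}
\newtheorem*{claim}{Claim}

\newcommand{\N}{{\mathbb N}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Ba}{{\mathcal N}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rk}{{\rm rk}}

\begin{document}

\title[Transitivity, complexity, and unbounded families]{Ranks of transitivity, descriptive complexity,\\ and unbounded families of\\ equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Borel equivalence relation $F$, we construct a Borel equivalence relation on the Cantor space that has $\sigma$-compact classes and is not Borel reducible to $F$. In a finer Polish topology, this relation is $F_\sigma$ and generically $F$-ergodic. It follows that there is no universal ${\mathbf \Sigma}^0_\alpha$ equivalence relation for any $\alpha\geq 2$, and no universal ${\mathbf \Pi}^0_\alpha$ equivalence relation for any $\alpha\geq 3$. It also follows that Borel complexity does not bound the length of a Scott-type analysis of general Borel equivalence relations.
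\end{abstract}

\maketitle

\section{Introduction}

For many equivalence relations, the position of the relation or of its classes in the Borel hierarchy bounds the complexity of the invariants needed to classify it. This paper shows that for general Borel equivalence relations there is no such bound, even when all classes are $\sigma$-compact.

Bounds of this kind are known for actions of closed subgroups of $S_\infty$ \cite{HKL2}, and they underlie the extensions of Scott analysis to Polish group actions; see \cite[Chapter~6]{Hj} and \cite{Dr}. Solecki \cite[Theorem~5.1]{So} found a topological form of the phenomenon. If the classes of $E$ satisfy a Baire category condition, called solidity, along a filtration of completely metrizable topologies, then their Borel rank bounds the stage at which the canonical upper approximations of $E$ reach $E$. His theorem was intended as a step towards a Scott-like analysis of general Borel equivalence relations.

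A test for any such analysis is whether the equivalence relations of a fixed Borel class are all reducible to one Borel equivalence relation. In particular, one asks which Borel classes contain a universal equivalence relation. There is no universal Borel equivalence relation, by \cite{FS} and \cite{Lo}, but those proofs use jumps that climb the Borel hierarchy. On the positive side, there are universal relations among the $G_\delta$ equivalence relations \cite{HKL1}, among the Borel ones with countable classes \cite{DJK}, and among those that are $\sigma$-compact as sets of pairs \cite{Ro}. The closest earlier result is the recent theorem of Wang \cite{Wa} that there is no universal $F_\sigma$ equivalence relation. We answer the question for every level of the Borel hierarchy, using examples that have $\sigma$-compact classes. The results are listed in Section~\ref{Su:res}.

\subsection{Basic notions and notation}

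We write $\Ba$ for $\N^\N$, and $[s,t)$ for the set $\{n\in\N\mid s\leq n<t\}$. For standard facts of descriptive set theory we refer to \cite{Ke}.

A {\bf homomorphism} from an equivalence relation $E$ to an equivalence relation $F$ is a function $f$ such that $xEy$ implies $f(x)Ff(y)$. It is a {\bf reduction} if the converse implication holds as well. We write $E\leq_BF$ if there is a Borel reduction. A member of a family of equivalence relations is {\bf universal} if every member of the family is Borel reducible to it.

An equivalence relation $E$ on a Polish space is {\bf generically $F$-ergodic} if every Baire measurable homomorphism from $E$ to $F$ maps a comeager set into a single $F$-class. If, in addition, the classes of $E$ are meager, then $E\not\leq_BF$.

Let $Z$ be a Polish space, let $g\colon Z\to\Ba$ be Baire measurable, and let $m\in\N$. A non-empty open set $U$ {\bf decides $g\res m$} if $g(z)\res m$ is constant on a comeager subset of $U$. The constant is then unique, and it is inherited by non-empty open subsets of $U$. Every non-empty open set has a non-empty open subset deciding $g\res m$.

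All trees contain the empty sequence $\emptyset$. The rank function of a well-founded tree is given by
\[
\rho(r)=\sup\{\rho(r')+1\mid r'\hbox{ is an immediate successor of }r\}.
\]

\subsection{The rank of transitivity}\label{Su:rank}

Let $F$ be a Borel equivalence relation on $\Ba$. A {\bf presentation} of $F$ is a triple $(P,Q,w)$ with the following properties. First, $P$ and $Q$ are trees on $\N^3$, and the projections of $[P]$ and $[Q]$ to the first two coordinates are $F$ and $\Ba^2\setminus F$, respectively. Second, $w\colon\Ba^2\to\Ba$ is Borel, and $(a,b,w(a,b))\in[P]\cup[Q]$ for all $a,b$. Presentations exist, since a Borel set is an injective continuous image of a closed subset of $\Ba$, and the inverse of the injection is Borel \cite[13.7, 15.2]{Ke}.

Given a presentation, let $R$ be the tree of all tuples
\[
r=(a_0,a_1,a_2,a_3,w_1,w_2,w_3,w_4)
\]
of finite sequences of a common length $|r|$ such that
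\begin{equation}\label{E:R}
(a_{i-1},a_i,w_i)\in P\ \hbox{ for } i=1,2,3,\quad\hbox{and}\quad (a_0,a_3,w_4)\in Q.
\end{equation}
An infinite branch of $R$ would contradict transitivity of $F$, so $R$ is well-founded. The {\bf rank} of the presentation is the rank $\rho(\emptyset)$ of the root of $R$.

For a Borel equivalence relation $F$ on any standard Borel space, let $\rk(F)$ be the least rank of a presentation of a Borel equivalence relation $F'$ on $\Ba$ with $F\leq_BF'$. This is a countable ordinal, and it is monotone with respect to $\leq_B$.

\subsection{Results}\label{Su:res}

The main theorem combines Theorems~\ref{T:comp} and \ref{T:erg} below.

\begin{theorem}\label{T:main}
There are a Borel subset $X$ of the Cantor space and a Polish topology $\tau$ on $X$, finer than the inherited one, with the following property. For every ordinal $1\leq\xi<\omega_1$, there is a Borel equivalence relation $E^\xi$ on $X$ such that
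\begin{enumerate}
\item[(i)] every class of $E^\xi$ is a $\sigma$-compact subset of the Cantor space;
\item[(ii)] $E^\xi$ is $F_\sigma$ with respect to $\tau\times\tau$, and its classes are $\tau$-meager;
\item[(iii)] with respect to $\tau$, the relation $E^\xi$ is generically $F$-ergodic for every Borel equivalence relation $F$ with $\rk(F)<\xi$.
\end{enumerate}
In particular, for every Borel equivalence relation $F$, we have $E^\xi\not\leq_BF$ for all sufficiently large $\xi<\omega_1$.
\end{theorem}

We draw the consequences in Section~\ref{S:con}. No Borel equivalence relation is an upper bound for the $F_\sigma$ equivalence relations, or for the Borel equivalence relations with $\sigma$-compact classes. Thus ${\mathbf \Sigma}^0_1$, ${\mathbf \Pi}^0_1$, and ${\mathbf \Pi}^0_2$ are the only additive or multiplicative Borel classes with a universal equivalence relation (Corollary~\ref{C:univ}). In each of the remaining classes, the equivalence relations have a strictly increasing cofinal sequence of length $\omega_1$ (Corollary~\ref{C:cof}). Finally, an analysis that approximates equivalence relations from above by Borel invariants cannot have its length bounded in terms of Borel complexity (Corollary~\ref{C:app}).

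The relation $E^\xi$ is generated by two kinds of moves. A path consisting of three moves can imitate an arbitrary pair of points on a long interval of coordinates, but each such imitation lowers an ordinal below $\xi$. Every path therefore contains only finitely many imitations, and this keeps the classes $\sigma$-compact. On the other hand, imitations can be repeated for as long as one can descend in a well-founded tree of rank less than $\xi$, and this gives ergodicity.

Stratifying Borel relations by ranks of well-founded trees is a classical idea; for Borel reducibility, see \cite{Ro}. Generic ergodicity as an obstruction to reducibility comes from the theory of turbulence \cite{Hj}. No result of \cite{So} or \cite{Wa} is used in the proofs.

\section{Patterns and moves}\label{S:def}

A {\bf block} is a triple $b=(s,t,p)$, where $s<t$ are natural numbers and $s\in p\subseteq\{0,\dots,s\}$. We call $s$ the {\bf left end}, $t$ the {\bf right end}, $[s,t)$ the {\bf interval}, and $p$ the {\bf tag} of $b$. Let $\B$ be the countable set of all blocks. We identify the Cantor space with $2^\B$.

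A block {\bf lies in} a set $A\subseteq\N$ if its interval is included in $A$. It lies in a block $c$ if it lies in the interval of $c$. Note that only finitely many blocks lie in a given finite set. For $x\subseteq\B$, let $x\res n$ be the set of blocks of $x$ that lie in $[0,n)$.

A set $x\subseteq\B$ is a {\bf pattern} if
\begin{enumerate}
\item[(a)] for any two distinct blocks of $x$, their intervals are disjoint, or one of them is a proper subset of the other;
\item[(b)] each natural number belongs to the intervals of only finitely many blocks of $x$.
\end{enumerate}
Let $X$ be the set of all patterns. It is a Borel subset of $2^\B$, and condition (a) alone defines a closed set.

A number $n$ is a {\bf cut} of $x$ if there is no $(s,t,p)\in x$ with $s<n<t$. The number $0$ is always a cut. If $m$ is not a cut of a pattern $x$, then the right end of the largest block of $x$ whose interval contains $m$ is a cut greater than $m$. So every pattern has infinitely many cuts.

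A {\bf condition} is a pair $(n,u)$, where $u$ is a pattern all of whose blocks lie in $[0,n)$. A condition $(n',u')$ {\bf extends} $(n,u)$ if $n\leq n'$, $n$ is a cut of $u'$, and $u'\res n=u$. Conditions form a countable tree under extension. The map
\[
x\mapsto\{(n,x\res n)\mid n\hbox{ is a cut of }x\}
\]
is a bijection from $X$ onto the set of infinite branches of this tree. Hence the sets
\[
[n,u]=\{x\in X\mid n\hbox{ is a cut of }x\hbox{ and }x\res n=u\}
\]
form a basis of a Polish topology $\tau$ on $X$. This topology is finer than the one inherited from $2^\B$, so it has the same Borel sets.

A set $C\subseteq\B$ is a {\bf chain} if distinct members of $C$ have disjoint intervals and, for each $c\in C$, the tag of $c$ consists of the left ends of $c$ and of all members of $C$ to the left of $c$. Chains may be empty, finite, or infinite. They form a closed subset of $2^\B$, because the requirement on the tag of $c$ involves only the finitely many blocks lying to the left of $c$.

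For blocks $b$ and $c$, write $b\prec c$ if the tag of $b$ is a proper initial segment of the tag of $c$. In that case, the left end of $b$ is smaller than the left end of $c$ and belongs to the tag of $c$. The members of a chain, listed from left to right, are $\prec$-increasing.

\smallskip
{\em For the rest of Sections~\ref{S:def}--\ref{S:erg}, we fix an ordinal $1\leq\xi<\omega_1$ and an injection $e\colon\xi\to\N$.}
\smallskip

A {\bf labeling} is a function $\lambda$ from a set of blocks to $\xi$ such that, for all $b,c\in\dom(\lambda)$,
\begin{equation}\label{E:lab1}
e(\lambda(b))\hbox{ is at most the right end of }b,
\end{equation}
and
\begin{equation}\label{E:lab2}
b\prec c\ \hbox{ implies }\ \lambda(b)>\lambda(c).
\end{equation}
By \eqref{E:lab1}, each block has only finitely many possible labels. By \eqref{E:lab2} and well-foundedness of $\xi$,
\begin{equation}\label{E:fin}
\dom(\lambda)\cap C\hbox{ is finite for every chain }C.
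\end{equation}

Let $x$ and $y$ be patterns. We say that they differ by an {\bf outer move} if $x\triangle y$ is a chain. We say that they differ by an {\bf inner move}, witnessed by a labeling $\lambda$, if $\dom(\lambda)\subseteq x\cap y$ and every block of $x\triangle y$ lies in a block from $\dom(\lambda)$. Both relations are symmetric. Let
\[
E^\xi
\]
be the equivalence relation on $X$ generated by outer and inner moves.

\section{Descriptive complexity of $E^\xi$}\label{S:comp}

\begin{theorem}\label{T:comp}
The relation $E^\xi$ is $F_\sigma$ with respect to $\tau\times\tau$. Each of its classes is $\tau$-meager and is a $\sigma$-compact subset of $2^\B$.
\end{theorem}

A {\bf walk} of length $k$ is a sequence of patterns $x_0,\dots,x_k$, in which each step from $x_{i-1}$ to $x_i$ is specified to be an outer move, or to be an inner move with a given witness $\lambda_i$.

For $x\in X$ and $N\in\N$, call a block {\bf $(x,N)$-bounded} if it lies in $[0,N)$ or lies in a block of $x$. A walk is {\bf $N$-bounded} if all blocks in the domains of its labelings are $(x_0,N)$-bounded.

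\begin{lemma}\label{L:walk}
For each walk $x_0,\dots,x_k$, there are $N\in\N$ and chains $C_1,\dots,C_k$ such that the walk is $N$-bounded, and each block of $x_k$ is $(x_0,N)$-bounded or belongs to $C_1\cup\cdots\cup C_k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Let $N,C_1,\dots,C_{k-1}$ work for the walk $x_0,\dots,x_{k-1}$. If the last step is an outer move, take $C_k=x_{k-1}\triangle x_k$.

Suppose that the last step is an inner move, and take $C_k=\emptyset$. We have $\dom(\lambda_k)\subseteq x_{k-1}$, and, by \eqref{E:fin}, only finitely many blocks of $\dom(\lambda_k)$ belong to $C_1\cup\cdots\cup C_{k-1}$. Increase $N$ so that these blocks lie in $[0,N)$. Now all blocks of $\dom(\lambda_k)$ are $(x_0,N)$-bounded. Each block of $x_k\setminus x_{k-1}$ lies in one of them, so it is $(x_0,N)$-bounded as well.
\end{proof}

Let $W_{k,N}$ be the set of all pairs $(x_0,x_k)$ that are the endpoints of an $N$-bounded walk of length $k$. By Lemma~\ref{L:walk},
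\begin{equation}\label{E:un}
E^\xi=\bigcup_{k,N}W_{k,N}.
\end{equation}

\begin{lemma}\label{L:clo}
The set $W_{k,N}$ is closed in $(X,\tau)\times2^\B$.
\end{lemma}

\begin{proof}
Let $x_0^j,\dots,x_k^j$, for $j\in\N$, be $N$-bounded walks. Assume that $(x_0^j)_j$ converges in $\tau$ to a pattern $x_0$ and that $(x_k^j)_j$ converges in $2^\B$. By passing to a subsequence, we can assume that, for each $i$,
\begin{itemize}
\item the sequence $(x_i^j)_j$ converges in $2^\B$ to a set $x_i$;
\item the kind of the $i$-th step does not depend on $j$;
\item if the $i$-th step is inner, then the graphs of its witnesses $\lambda_i^j$ converge in $2^{\B\times\xi}$ to a set $\lambda_i$.
\end{itemize}
Each $x_i$ satisfies (a). We show, by induction on $i$, that $x_0,\dots,x_i$ is an $N$-bounded walk; for $i=k$, this proves the lemma.

Suppose that the $i$-th step is outer. Then $x_{i-1}\triangle x_i$ is a limit of chains, so it is a chain. Since the intervals of its members are disjoint, $x_i$ satisfies (b).

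Suppose that the $i$-th step is inner. Then $\lambda_i$ is a labeling with $\dom(\lambda_i)\subseteq x_{i-1}\cap x_i$. By \eqref{E:lab1}, a block belongs to $\dom(\lambda_i)$ as soon as it belongs to $\dom(\lambda_i^j)$ for infinitely many $j$.

Let $n\geq N$ be a cut of $x_0$. By $\tau$-convergence, for all large $j$, the number $n$ is a cut of $x_0^j$ and $x_0^j\res n=x_0\res n$. So, for all large $j$,
\begin{equation}\label{E:trap}
\begin{gathered}
\hbox{every $(x_0^j,N)$-bounded block whose interval meets $[0,n)$}\\
\hbox{lies in $[0,n)$ and is $(x_0,N)$-bounded.}
\end{gathered}
\end{equation}
As $n$ can be taken arbitrarily large, all blocks of $\dom(\lambda_i)$ are $(x_0,N)$-bounded.

Now let $d\in x_{i-1}\triangle x_i$, and take $n$ as above with $d$ lying in $[0,n)$. For all large $j$, we have $d\in x_{i-1}^j\triangle x_i^j$, so $d$ lies in some $b^j\in\dom(\lambda_i^j)$. By \eqref{E:trap}, $b^j$ lies in $[0,n)$. Hence a single block $b$ is equal to $b^j$ for infinitely many $j$. Then $b\in\dom(\lambda_i)$, and $d$ lies in $b$.

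Thus every block of $x_{i-1}\triangle x_i$ lies in a block from $\dom(\lambda_i)\subseteq x_{i-1}$. Since $x_{i-1}$ satisfies (b), and only finitely many blocks lie in any given block, $x_i$ satisfies (b). So $x_i$ is a pattern, and $\lambda_i$ witnesses an inner move from $x_{i-1}$ to $x_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
By Lemma~\ref{L:clo}, the set $W_{k,N}\subseteq X\times X$ is closed with respect to $\tau\times\tau$, and its vertical sections are compact subsets of $2^\B$. By \eqref{E:un}, the relation $E^\xi$ is $F_\sigma$ and its classes are $\sigma$-compact.

It remains to see that the class of a given $x\in X$ is meager. Consider the blocks
\[
b_m=(m-1,\,m+1,\,\{m-1\}),\quad\hbox{where $m\geq1$ is a cut of $x$}.
\]
None of them lies in a block of $x$, and only finitely many of them lie in a given set $[0,N)$. A chain contains at most one of them, since only the leftmost member of a chain has a one-element tag. By Lemma~\ref{L:walk}, a pattern equivalent to $x$ contains only finitely many of the $b_m$.

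On the other hand, a condition $(n,u)$ is extended by $(m+1,u\cup\{b_m\})$ for every cut $m>n$ of $x$. So the patterns containing infinitely many of the $b_m$ form a dense $G_\delta$ set with respect to $\tau$.
\end{proof}

\section{Generic ergodicity of $E^\xi$}\label{S:erg}

{\em In this section, $X$ carries the topology $\tau$.}

\begin{theorem}\label{T:erg}
If $F$ is a Borel equivalence relation with $\rk(F)<\xi$, then $E^\xi$ is generically $F$-ergodic.
\end{theorem}

We first organize moves into Polish spaces. Let $Y_{\rm out}$ be the set of pairs $(y,C)$, where $y$ is a pattern and $C\subseteq y$ is a chain. Let $Y_{\rm in}$ be the set of triples $(y,y',\lambda)$, where $\lambda$ witnesses an inner move between the patterns $y$ and $y'$. In such a triple, $y$ and $y'$ have the same cuts, because each block of $y\triangle y'$ lies in a block of $y\cap y'$.

An {\bf outer condition} is a tuple $(n,u,C)$, where $(n,u)$ is a condition and $(u,C)\in Y_{\rm out}$. An {\bf inner condition} is a tuple $(n,u,u',\lambda)$, where $(n,u)$ and $(n,u')$ are conditions and $(u,u',\lambda)\in Y_{\rm in}$. Extension is defined as before: the old value of $n$ is a cut of the new patterns, and restricting all new components to the blocks lying in $[0,n)$ gives the old ones.

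Outer conditions form a countable tree, and its infinite branches correspond bijectively to the points of $Y_{\rm out}$, through restriction to cuts. The same holds for inner conditions and $Y_{\rm in}$. So both sets become Polish spaces, with basic open sets $[n,u,C]$ and $[n,u,u',\lambda]$. From now on, we do not distinguish a condition of any kind from the open set it determines.

\begin{lemma}\label{L:open}
The maps $(y,C)\mapsto y$ and $(y,C)\mapsto y\setminus C$ from $Y_{\rm out}$ to $X$ are continuous, and they send $[n,u,C]$ onto $[n,u]$ and $[n,u\setminus C]$, respectively. The maps $(y,y',\lambda)\mapsto y$ and $(y,y',\lambda)\mapsto y'$ from $Y_{\rm in}$ to $X$ are continuous, and they send $[n,u,u',\lambda]$ onto $[n,u]$ and $[n,u']$, respectively.

Consequently, preimages of meager sets under all four maps are meager.
\end{lemma}

\begin{proof}
A cut of $y$ is also a cut of $y\setminus C$, respectively of $y'$. This gives continuity and shows that the images are included in the stated sets. For the reverse inclusions, take a pattern in the stated set. Add its blocks lying in $\N\setminus[0,n)$ to $u$, and to $u'$ in the inner case, leaving $C$ or $\lambda$ unchanged. This produces a preimage in the given basic set. So the four maps are continuous and open, and the last assertion follows.
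\end{proof}

We now define finite approximations to walks that consist of an outer, an inner, and an outer move. A {\bf frame} is a tuple
\[
\Phi=(n,u,u',C,\lambda),
\]
where $(n,u,u',\lambda)$ is an inner condition and $C\subseteq u\cap u'$ is a chain. Frames are extended in the same way as conditions. The {\bf vertices} of $\Phi$ are
\[
V_0=(n,u\setminus C),\quad V_1=(n,u),\quad V_2=(n,u'),\quad V_3=(n,u'\setminus C),
\]
and its {\bf sides} are
\[
S_1=(n,u,C),\quad S_2=(n,u,u',\lambda),\quad S_3=(n,u',C).
\]
By Lemma~\ref{L:open}, the side $S_i$ is mapped onto the vertices $V_{i-1}$ and $V_i$. Extending a frame extends all its vertices and sides.

The {\bf reserve} of $\Phi$ is the least value of $\lambda(b)$, as $b$ ranges over the blocks in $\dom(\lambda)$ whose left end is the left end of some member of $C$. If there is no such block, the reserve is $\xi$.

The next lemma is the heart of the argument. Refining one vertex or one side costs nothing, while the two end vertices can be refined simultaneously and arbitrarily at the price of lowering the reserve.

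\begin{lemma}\label{L:frame}
Let $\Phi=(n,u,u',C,\lambda)$ be a frame.
\begin{enumerate}
\item[(i)] Any extension of one vertex or one side of $\Phi$ is the corresponding vertex or side of an extension of $\Phi$ with the same reserve.
\item[(ii)] Let $\beta$ be smaller than the reserve of $\Phi$, and let $(n',v)$ and $(n',v')$ extend $V_0$ and $V_3$, respectively. Then $\Phi$ has an extension with reserve $\beta$ whose first and last vertices extend $(n',v)$ and $(n',v')$, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If a vertex is extended, add its new blocks to both $u$ and $u'$, and keep $C$ and $\lambda$. If $S_1$ or $S_3$ is extended, add the new blocks of its pattern to both $u$ and $u'$, replace $C$ by the extended chain, and keep $\lambda$. If $S_2$ is extended, replace $u$, $u'$, and $\lambda$ by their extensions, and keep $C$.

In each case we obtain a frame extending $\Phi$, and at least one of $C$ and $\lambda$ is unchanged. New blocks have left ends at least $n$, and old blocks have left ends less than $n$. So the reserve is unchanged.

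(ii) Pick $n''>n'$ with $n''\geq e(\beta)$. Let $p$ consist of $n$ and the left ends of the members of $C$, and let $b=(n,n'',p)$. Put
\[
u_+=u\cup v\cup\{b\},\quad u'_+=u'\cup v'\cup\{b\},\quad C_+=C\cup\{b\},\quad\lambda_+=\lambda\cup\{(b,\beta)\}.
\]
The blocks of $v\setminus u$ and of $v'\setminus u'$ lie in $[n,n')$, which is a proper subset of the interval of $b$. Hence $u_+$ and $u'_+$ are patterns, and each block of $u_+\triangle u'_+$ belongs to $u\triangle u'$ or lies in $b$. By the choice of $p$, the set $C_+$ is a chain.

We check that $\lambda_+$ is a labeling. Requirement \eqref{E:lab1} holds by the choice of $n''$. Let $c\in\dom(\lambda)$. The left end of $c$ is less than $n$, so $b\prec c$ is impossible. If $c\prec b$, then the left end of $c$ is in $p\setminus\{n\}$, so it is the left end of a member of $C$. Then $\lambda(c)$ is at least the reserve of $\Phi$, and so $\lambda(c)>\beta$. This gives \eqref{E:lab2}.

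Thus $(n'',u_+,u'_+,C_+,\lambda_+)$ is a frame extending $\Phi$, and its reserve is $\beta$. Its first and last vertices are $(n'',v)$ and $(n'',v')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:erg}]
By composing homomorphisms with a Borel reduction, we can assume that $F$ is a relation on $\Ba$ with a presentation $(P,Q,w)$ of rank less than $\xi$. Let $R$ be the tree from Section~\ref{Su:rank}, and let $\rho$ be its rank function.

Let $f\colon X\to\Ba$ be a Baire measurable homomorphism from $E^\xi$ to $F$. The set
\[
A=\{(x,z)\in X\times X\mid (f(x),f(z))\notin F\}
\]
has the Baire property. It suffices to show that $A$ is meager. Indeed, by the Kuratowski--Ulam theorem, there is then an $x$ such that $f(x)Ff(z)$ for comeager many $z$.

Observe that $(n',u)$ extends $(n,u)$ whenever $n'\geq n$. So every non-empty open subset of $X\times X$ includes a rectangle $[n,v]\times[n,v']$, with the same $n$ in both factors. Suppose, towards a contradiction, that $A$ is comeager in such a rectangle $O$.

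Define $g_1,g_3\colon Y_{\rm out}\to\Ba$, $g_2\colon Y_{\rm in}\to\Ba$, and $g_4\colon X\times X\to\Ba$ by
\begin{align*}
g_1(y,C)&=w\bigl(f(y\setminus C),f(y)\bigr), & g_2(y,y',\lambda)&=w\bigl(f(y),f(y')\bigr),\\
g_3(y,C)&=w\bigl(f(y),f(y\setminus C)\bigr), & g_4(x,z)&=w\bigl(f(x),f(z)\bigr).
\end{align*}
These functions are Baire measurable; for the first three, this follows from Lemma~\ref{L:open}.

Say that a frame {\bf supports} a node $r=(a_0,\dots,a_3,w_1,\dots,w_4)$ of $R$ if
\begin{enumerate}
\item[(1)] $V_i$ decides $f\res|r|$ to be $a_i$, for $i=0,1,2,3$;
\item[(2)] $S_i$ decides $g_i\res|r|$ to be $w_i$, for $i=1,2,3$;
\item[(3)] $V_0\times V_3$ is included in $O$ and decides $g_4\res|r|$ to be $w_4$;
\item[(4)] the reserve of the frame is at least $\rho(r)$.
\end{enumerate}

The frame $(0,\emptyset,\emptyset,\emptyset,\emptyset)$ has reserve $\xi$. Apply Lemma~\ref{L:frame}(ii) to it, with $\beta=\rho(\emptyset)$ and with the two factors of $O$. We obtain a frame that supports the root of $R$. Therefore, the following claim produces an infinite branch of $R$, which is the desired contradiction.

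\begin{claim}
If a frame supports $r\in R$, then some extension of it supports an immediate successor of $r$ in $R$.
\end{claim}

\noindent{\em Proof of Claim.}
Put $m=|r|+1$. Apply Lemma~\ref{L:frame}(i) seven times, once to each vertex and once to each side. This gives an extension $\Phi$ of the frame, with the same reserve, in which each vertex $V_i$ decides $f\res m$, say to be $a_i'$, and each side $S_i$ decides $g_i\res m$, say to be $w_i'$.

Next, choose extensions $(n',v)$ of $V_0$ and $(n',v')$ of $V_3$ such that the rectangle $[n',v]\times[n',v']$ decides $g_4\res m$, say to be $w_4'$. Let
\[
r'=(a_0',\dots,a_3',w_1',\dots,w_4').
\]
Decided values pass to smaller open sets, so $r'$ extends $r$.

We verify \eqref{E:R} for $r'$. Let $i\in\{1,2,3\}$. By Lemma~\ref{L:open}, comeager many points of $S_i$ have the following three properties: $g_i\res m$ takes the value $w_i'$ at the point; $f\res m$ takes the value $a_{i-1}'$ at its image in $V_{i-1}$; and $f\res m$ takes the value $a_i'$ at its image in $V_i$. The two images differ by a move, so $f$ sends them to $F$-equivalent points. By the definition of a presentation, $(a_{i-1}',a_i',w_i')\in P$.

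Similarly, the rectangle $[n',v]\times[n',v']$ is included in $O$. So comeager many of its points $(x,z)$ belong to $A$ and satisfy
\[
f(x)\res m=a_0',\quad f(z)\res m=a_3',\quad g_4(x,z)\res m=w_4'.
\]
Hence $(a_0',a_3',w_4')\in Q$.

Thus $r'$ is an immediate successor of $r$ in $R$. In particular, $\rho(r')<\rho(r)$, so $\rho(r')$ is smaller than the reserve of $\Phi$. Apply Lemma~\ref{L:frame}(ii) to $\Phi$, with $\beta=\rho(r')$ and with the conditions $(n',v)$ and $(n',v')$. The resulting frame supports $r'$. This proves the claim and the theorem.
\end{proof}

\section{Universal relations and upper approximations}\label{S:con}

Below, a member of a Borel class means a relation on a Polish space that belongs to this class as a set of pairs.

\begin{corollary}\label{C:univ}
\begin{enumerate}
\item[(i)] Let $F$ be a Borel equivalence relation. There is an $F_\sigma$ equivalence relation that is not Borel reducible to $F$. There is also a Borel equivalence relation on the Cantor space, with all classes $\sigma$-compact, that is not Borel reducible to $F$.
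\item[(ii)] Let $1\leq\alpha<\omega_1$. A universal ${\mathbf \Sigma}^0_\alpha$ equivalence relation exists if and only if $\alpha=1$. A universal ${\mathbf \Pi}^0_\alpha$ equivalence relation exists if and only if $\alpha\leq2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $\xi>\rk(F)$. By Theorems~\ref{T:comp} and \ref{T:erg}, we have $E^\xi\not\leq_BF$. For the first statement, regard $E^\xi$ as a relation on $(X,\tau)$. For the second one, extend $E^\xi$ to $2^\B$ by making each point outside $X$ equivalent only to itself.

(ii) The classes ${\mathbf \Sigma}^0_\alpha$ with $\alpha\geq2$ and ${\mathbf \Pi}^0_\alpha$ with $\alpha\geq3$ contain all $F_\sigma$ sets, so (i) applies to them. An open equivalence relation has countably many classes, so equality on $\N$ is universal for ${\mathbf \Sigma}^0_1$. By \cite{HKL1}, every $G_\delta$ equivalence relation is Borel reducible to equality on $2^\N$, which is closed. So the latter relation is universal for ${\mathbf \Pi}^0_1$ and for ${\mathbf \Pi}^0_2$.
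\end{proof}

\begin{remark}
{\bf 1.} The case ${\mathbf \Sigma}^0_2$ of Corollary~\ref{C:univ}(ii) is the theorem of Wang \cite{Wa}.

{\bf 2.} The second statement in (i) should be compared with the two positive results from \cite{DJK} and \cite{Ro} recalled in the introduction. A universal relation exists if the classes are required to be countable, or if the relation itself is required to be $\sigma$-compact. If only the classes are required to be $\sigma$-compact, there is not even a Borel upper bound. In particular, such relations need not be Borel reducible to Rosendal's universal $\sigma$-compact equivalence relation.

{\bf 3.} The negative statements also hold for quasi-orders. Indeed, a reduction of an equivalence relation to a Borel quasi-order $\preceq$ is also a reduction to the Borel equivalence relation ${\preceq}\cap{\succeq}$.
\end{remark}

The next corollary describes what replaces a universal relation.

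\begin{corollary}\label{C:cof}
Let $\Gamma$ be ${\mathbf \Sigma}^0_\alpha$ with $2\leq\alpha<\omega_1$, or ${\mathbf \Pi}^0_\alpha$ with $3\leq\alpha<\omega_1$. There is a strictly $\leq_B$-increasing sequence $(U_\eta)_{\eta<\omega_1}$ of equivalence relations in $\Gamma$ such that every equivalence relation in $\Gamma$ is Borel reducible to some $U_\eta$. No Borel equivalence relation is an upper bound of this sequence.
\end{corollary}

\begin{proof}
Every non-empty Polish space is the image of $\Ba$ under a continuous map with a Borel right inverse \cite[7.9, 15.2]{Ke}. So every equivalence relation in $\Gamma$ is Borel reducible to an equivalence relation in $\Gamma$ on $\Ba$.

Let $S\subseteq2^\N\times\Ba^2$ be a set in $\Gamma$ whose sections $S_c$ list all $\Gamma$ subsets of $\Ba^2$. The set of $c$ for which $S_c$ is an equivalence relation is co-analytic, so it is the union of an increasing sequence $(K_\eta)_{\eta<\omega_1}$ of Borel sets. Give $K_\eta$ a Polish topology finer than the one inherited from $2^\N$. Define $U_\eta$ on $K_\eta\times\Ba$ by
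\[
(c,a)\,U_\eta\,(c',a')\ \hbox{ if and only if }\ c=c'\hbox{ and }(a,a')\in S_c.
\]
This is an equivalence relation in $\Gamma$. The sequence $(U_\eta)_{\eta<\omega_1}$ is $\leq_B$-increasing, and $S_c\leq_BU_\eta$ for $c\in K_\eta$. By Corollary~\ref{C:univ}(i), the sequence has no Borel upper bound. In particular, no term of it is an upper bound, so we can pass to a strictly increasing subsequence of length $\omega_1$.
\end{proof}

We close by returning to approximations. Let $E$ be an equivalence relation on a Polish space, and let $F$ be a Borel equivalence relation. An {\bf $F$-approximation} of $E$ is a relation of the form
\[
\{(x,y)\mid f(x)Ff(y)\},
\]
where $f$ is a Baire measurable homomorphism from $E$ to $F$. The classical Scott analysis produces approximations of this form: at stage $\beta$, it compares invariants by means of a Borel equivalence relation $F_\beta$ that depends only on $\beta$.

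\begin{corollary}\label{C:app}
Let $(F_\beta)_{\beta<\omega_1}$ be any sequence of Borel equivalence relations, and let $\alpha<\omega_1$. For all sufficiently large $\xi<\omega_1$, the following holds on $(X,\tau)$. If $D_\beta$ is an $F_\beta$-approximation of $E^\xi$ for each $\beta<\alpha$, then $\bigcap_{\beta<\alpha}D_\beta$ has a comeager class. In particular, $\bigcap_{\beta<\alpha}D_\beta\neq E^\xi$.
\end{corollary}

\begin{proof}
Let $\xi>\rk(F_\beta)$ for all $\beta<\alpha$. By Theorem~\ref{T:erg}, each $D_\beta$ has a comeager class. The intersection of these countably many classes is a comeager class of $\bigcap_{\beta<\alpha}D_\beta$. The classes of $E^\xi$ are meager by Theorem~\ref{T:comp}.
\end{proof}

For an equivalence relation with $F_\sigma$ classes that are solid along a filtration, the approximations of \cite[Theorem~5.1]{So} reach the relation by stage $2$. Corollary~\ref{C:app} shows that, for arbitrary $F_\sigma$ equivalence relations, no scheme of approximation by Borel invariants terminates by any fixed countable stage.

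\end{document}
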